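\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathscr C}
\newcommand{\cL}{\mathscr L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}
\newcommand{\BK}{\overline{\mathscr{BK}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DCH}{DCH}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{WSP}{Conjecture (WSP$(X)$)}
\newtheorem*{RLF}{Conjecture (RLF$(X)$)}
\newtheorem*{maintheorem}{Theorem}
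\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Rie\ss's theorem]{A short proof of Rie\ss's theorem on the weak splitting property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rie\ss\ proved that, for an irreducible symplectic variety with a non-trivial isotropic line bundle,
the conjecture on rational Lagrangian fibrations implies Beauville's weak splitting property. We give
a proof which needs neither correspondences nor the birational invariance of Chow rings. The required
relations come from a Koszul complex on a non-projective deformation.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns products of divisors in the Chow ring of an \emph{irreducible symplectic
variety} $X$, that is, a simply connected complex projective manifold whose holomorphic two-forms are
the multiples of one symplectic form. We write $2n$ for its dimension and $q$ for its
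Beauville--Bogomolov form. Beauville \cite{Bea07} predicted that $X$ has the \emph{weak splitting
property}:

\begin{WSP}
The cycle class map is injective on the subalgebra $\DCH(X)$ of $\CH_\bQ(X)$ generated by divisors.
\end{WSP}

For K3 surfaces this is due to Beauville and Voisin \cite{BV04}. It also holds for Fano varieties of
lines on cubic fourfolds \cite{Voi08}, generalized Kummer varieties \cite{Fu15}, Hilbert schemes of
points on K3 surfaces \cite{MN22}, and sixfolds of generalized Kummer type \cite{FF26}.

Beauville suggested approaching WSP through Lagrangian fibrations. Let $\BK_X$ be the closure of the
birational K\"ahler cone of $X$. The relevant statement is the following.

\begin{RLF}
For every $0\neq L\in\Pic(X)\cap\BK_X$ with $q(L)=0$, there are a birational map
$f\colon X\dashrightarrow Y$ to an irreducible symplectic variety, a fibration $\rho\colon Y\to B$
onto a projective variety of dimension $n$, and an ample line bundle $A$ on $B$, such that
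$L=f^*\rho^*A$.
\end{RLF}

The base $B$ may be singular. We give a new proof of the main result of \cite{Rie16} (see Theorem
\ref{thm:main}):

\begin{maintheorem}[Rie\ss]
Let $X$ be an irreducible symplectic variety which carries a non-trivial line bundle $L$ with
$q(L)=0$. If RLF$(X)$ holds, then so does WSP$(X)$.
\end{maintheorem}

As in \cite{Rie16}, RLF is assumed for $X$ only, and not for its deformations.

Beauville observed that it is enough to prove $L^{n+1}=0$ in $\CH_\bQ(X)$ for all isotropic line
bundles $L$ (see Section \ref{sec:isotropic}). After reflections in exceptional divisors and a
birational map, RLF turns $L$ into the pull-back of a line bundle on an $n$-dimensional base, and for
such a pull-back the relation is clear. The difficulty is to bring the relation back to $L$.

Rie\ss\ does this by lifting birational maps and Hodge monodromy operators to isomorphisms of Chow
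rings. This requires realizing the operators by degenerations of isomorphisms, replacing these by
families of algebraic spaces, and proving by intersection theory on such spaces that the limit
correspondences are multiplicative (see \cite{Rie14}). Voisin's account in
\cite[Section 5.2]{Voi23} follows the same route, and we know of no other proof.

Here we do not compare Chow rings at all. The argument has two steps. First, if $L$ becomes generated
by $n+1$ sections on a small deformation of $X$, projective or not, then the Koszul complex of these
sections gives $L^{n+1}=0$ on $X$ (see Section \ref{sec:koszul}). Second, we reglue the Lagrangian
fibration so that every curve lies in a fibre. The fibration is then holomorphic on every
bimeromorphic model, and the Torelli theorem provides the sections on a deformation of $X$ (see
Section \ref{sec:twist}).

Apart from textbook material we quote Beauville's criterion, the global Torelli theorem, and three
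facts on $H^2$ due to Huybrechts and Markman (Theorems \ref{thm:beauville}, \ref{thm:torelli} and
\ref{thm:cones}). The proof in \cite{Rie16} relies on these as well. In Section \ref{sec:syz} we
note that the first step combines directly with the recent proofs of the SYZ conjecture
\cite{EM26,OAI26}. These play no role in the proof of the Theorem.

\medskip
\noindent\textbf{Attributions.}
Section \ref{sec:isotropic} spells out \cite[Remark 2.4]{Bea07}. Section \ref{sec:koszul} adapts the
classical specialization argument (cf.\ \cite[Section 20.3]{Ful98}) to an analytic family. The
regluing is the Tate--Shafarevich twist of \cite{Mar14} and \cite[Proposition 3.3]{AR21}, which is
also Verbitsky's degenerate twistor deformation \cite{Ver15}. Its very general Picard group is
described in \cite[Lemma 3.5]{SV25}. Twists were combined with the Torelli theorem in
\cite{Mar14,SV25} to construct Lagrangian fibrations. The reflection argument in Section
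\ref{sec:main} is classical for K3 surfaces and is also used in \cite{Rie16}. The contribution of
this article is to obtain the relation in the Chow ring by specializing from non-projective twists.

\section{Reduction to isotropic line bundles}\label{sec:isotropic}

A \emph{hyperk\"ahler manifold} is defined like an irreducible symplectic variety, with ``compact
K\"ahler'' in place of ``projective''. Let $X$ be one, with symplectic form $\sigma$, and let
$(\,,\,)$ be the bilinear form of $q$. We use the following basic facts (see
\cite[Part III]{GHJ03}).

\begin{itemize}
\item The form $q$ is non-degenerate on the lattice $H^2(X,\bZ)$, and $c_1$ identifies $\Pic(X)$
with $\sigma^\perp\cap H^2(X,\bZ)$.
\item The Fujiki relation $\int_X\alpha^{2n}=c_X\,q(\alpha)^n$ holds, with $c_X>0$.
\item On $H^{1,1}(X,\bR)$ the signature of $q$ is $(1,b_2-3)$. In particular, two orthogonal
isotropic classes in this space are proportional. The \emph{positive cone} $\cC_X$ is the component
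of $\{q>0\}$ which contains the K\"ahler classes. A K\"ahler class pairs positively with every prime
divisor and with every non-zero element of $\overline{\cC}_X$.
\item Small deformations of $X$ are hyperk\"ahler. The period map identifies the Kuranishi space
with a neighbourhood of $[\sigma]$ in the quadric $\{q=0\}\subseteq\bP H^2(X,\bC)$ (local Torelli
theorem).
\end{itemize}

For a line bundle $L$, we write $L^k$ for $c_1(L)^k$ and $L^{\otimes k}$ for the tensor power.

\begin{proposition}\label{prop:isotropic}
Let $X$ be an irreducible symplectic variety with a non-trivial isotropic line bundle. If
$L^{n+1}=0$ in $\CH_\bQ(X)$ for every isotropic $L\in\Pic(X)$, then WSP$(X)$ holds.
\end{proposition}

We deduce this from Beauville's criterion, which rests on the description by Verbitsky and Bogomolov
of the subalgebra of cohomology generated by $H^2$.

\begin{theorem}[{\cite[Corollary 2.3]{Bea07}}]\label{thm:beauville}
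WSP$(X)$ holds if and only if $x^{n+1}=0$ in $\CH_\bC(X)$ for every isotropic $x\in\Pic(X)_\bC$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:isotropic}]
Since $X$ is projective, $q$ is non-degenerate on $N\coloneqq\Pic(X)_\bQ$. For an isotropic
$0\neq e\in N$ and any $v\in N$, the vector
\[
P_e(v)\coloneqq 2(e,v)\,v-q(v)\,e
\]
is isotropic. Every $v\notin e^\perp$ is a linear combination of $e$ and $P_e(v)$, so isotropic
vectors span $N$. Given an isotropic $0\neq x\in N_\bC$, we may therefore choose $e$ with
$(e,x)\neq0$. The polynomial map $v\mapsto P_e(v)^{n+1}\in\DCH^{n+1}(X)$ vanishes on $N$, hence on
$N_\bC$. Since $P_e(x)=2(e,x)\,x$, we obtain $x^{n+1}=0$.
\end{proof}

\section{Reduction to nearby fibres}\label{sec:koszul}

Let $\Delta\subseteq\bC$ be a disc around $0$ with coordinate $z$. A \emph{family} is a proper
holomorphic submersion $\pi\colon\cX\to\Delta$ with connected fibres $X_t$. In this section we prove
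the following statement, which involves no symplectic form.

\begin{proposition}\label{prop:koszul}
Let $\pi\colon\cX\to\Delta$ be a family with $X_0$ projective, let $\cL$ be a line bundle on $\cX$
with restrictions $L_t$ to the fibres, and let $r\geq 1$. Suppose that for uncountably many $t$ there
is an integer $m\neq0$ such that $L_t^{\otimes m}$ is generated by $r$ sections. Then $L_0^r=0$ in
$\CH_\bQ(X_0)$.
\end{proposition}

We compute in the Grothendieck group $K(X_0)$ of coherent sheaves on $X_0$. By GAGA it is the same
for analytic and for algebraic sheaves.

\begin{lemma}\label{lem:complex}
Let $E_\bullet$ be a bounded complex of vector bundles on $\cX$ which is exact outside $X_0$. Then
$\sum_i(-1)^i[E_i|_{X_0}]=0$ in $K(X_0)$.
\end{lemma}

\begin{proof}
Let $F$ be a coherent sheaf on $\cX$ supported on $X_0$, and let $F[z]$ be the kernel of
multiplication by $z$. As $X_0$ is compact, a power of $z$ annihilates $F$. For $j\geq0$ there are
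exact sequences of coherent $\cO_{X_0}$-modules
\[
0\to\frac{F[z]\cap z^jF}{F[z]\cap z^{j+1}F}\to\frac{z^jF}{z^{j+1}F}
\xrightarrow{\ z\ }\frac{z^{j+1}F}{z^{j+2}F}\to0 .
\]
Summing over $j$ shows that $F[z]$ and $F/zF$ have the same class in $K(X_0)$.

This applies to the homology sheaves $H_i$ of $E_\bullet$. From
$0\to E_\bullet\xrightarrow{z}E_\bullet\to E_\bullet|_{X_0}\to0$ we get exact sequences
\[
0\to H_i/zH_i\to H_i(E_\bullet|_{X_0})\to H_{i-1}[z]\to0 .
\]
The outer terms cancel in the alternating sum. Hence
$\sum(-1)^i[E_i|_{X_0}]=\sum(-1)^i[H_i(E_\bullet|_{X_0})]=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:koszul}]
One value of $m$ works for uncountably many $t$. Replacing $\cL$ by $\cL^{\otimes m}$, we may assume
that $m=1$.

The sheaf $R^1\pi_*\cL$ is coherent by Grauert's theorem, so its torsion has countable support.
Choose $t$ outside this support such that $L_t$ is generated by $r$ sections. Multiplication by
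$z-t$ is injective on $R^1\pi_*\cL$, and $\Delta$ is Stein. Thus the sequence
$0\to\cL\xrightarrow{z-t}\cL\to L_t\to0$ shows that these sections extend to
$s_1,\dots,s_r\in H^0(\cX,\cL)$.

The image in $\Delta$ of the common zero locus of the $s_i$ is analytic and misses $t$, so it is
discrete. After shrinking $\Delta$ around $0$, the $s_i$ have no common zero outside $X_0$. Their
Koszul complex, with terms $E_i=\bigwedge^i\big((\cL^\vee)^{\oplus r}\big)$, is then exact outside
$X_0$. Lemma \ref{lem:complex} gives
\[
\big(1-[L_0^\vee]\big)^r=0\quad\text{in }K(X_0).
\]
Applying the Chern character, we find $(1-e^{-L_0})^r=0$ in $\CH_\bQ(X_0)$. The component of degree
$r$ is $L_0^r$.
\end{proof}

\section{Twisting the fibration}\label{sec:twist}

Let $X$ and $Y$ be hyperk\"ahler manifolds. A \emph{Hodge parallel transport operator}
$H^2(Y,\bZ)\to H^2(X,\bZ)$ is an isomorphism of Hodge structures given by parallel transport in a
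smooth proper family of hyperk\"ahler manifolds over a connected, possibly reducible, base. Such
operators are isometries, and they are closed under composition and inversion.

This section is devoted to the following proposition.

\begin{proposition}\label{prop:transport}
Let $X$ and $Y$ be irreducible symplectic varieties of dimension $2n$. Let $\phi\colon Y\to\bP^n$ be
a surjective morphism, and set $\ell\coloneqq\phi^*\cO(1)$. For every Hodge parallel transport
operator $\mu\colon H^2(Y,\bZ)\to H^2(X,\bZ)$, one has $\mu(\ell)^{n+1}=0$ in $\CH_\bQ(X)$.
\end{proposition}

The fibres of $\phi$ need not be connected. We use Verbitsky's global Torelli theorem in its
bimeromorphic form:

\begin{theorem}[{\cite{Ver13}, \cite[Theorem 1.3(1)]{Mar11}}]\label{thm:torelli}
Two hyperk\"ahler manifolds which are related by a Hodge parallel transport operator are
bimeromorphic.
\end{theorem}

In a family over $\Delta$, we identify the cohomology of each fibre with that of the central one.

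\begin{lemma}\label{lem:twist}
There are a family $\cY\to\Delta$ of hyperk\"ahler manifolds with $Y_0=Y$ and surjective holomorphic
maps $\phi_t\colon Y_t\to\bP^n$ with $\phi_t^*\cO(1)=\ell$, such that
$\Pic(Y_t)\subseteq\ell^\perp$ for all but countably many $t$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the symplectic form of $Y$ and $F$ a general fibre of $\phi$. We recall Matsushita's
argument \cite{Mat01} that $F$ is Lagrangian. This is clear if $n=1$. Otherwise, let $\omega$ be a
K\"ahler class. Since $\ell^{2n}=0$, we have $q(\ell)=0$, so $\ell$ is orthogonal to $\ell$,
$\sigma$ and $\bar\sigma$. The polarized Fujiki relation now gives
$\int_F\sigma\bar\sigma\omega^{n-2}=\int_Y\ell^n\sigma\bar\sigma\omega^{n-2}=0$, which forces
$\sigma|_F=0$.

Let $x_0,\dots,x_n$ be coordinates on $\bP^n$, and put $U_i\coloneqq\phi^{-1}\{x_i\neq0\}$. Define
vector fields $v_{ij}$ on $U_i\cap U_j$ by
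\begin{equation}\label{eq:fields}
\sigma(v_{ij},\,\cdot\,)=\phi^*d\log(x_i/x_j).
\end{equation}
They satisfy $v_{ij}+v_{jk}=v_{ik}$. They are tangent to the general fibre because it is Lagrangian,
so $d\phi(v_{ij})=0$ everywhere. As $\phi$ is proper, their flows exist for all complex times. These
flows preserve $\phi$, and they preserve $\sigma$ since the forms \eqref{eq:fields} are closed. Hence
they preserve each $v_{kl}$ and commute with one another.

It follows that the automorphisms $(y,t)\mapsto(\exp(tv_{ij})(y),t)$ of $(U_i\cap U_j)\times\bC$
form a cocycle. Use it to glue the $U_i\times\bC$ into a manifold $\cY$, which is proper over
$\bP^n\times\bC$. Over a small disc $\Delta\subseteq\bC$, this is a family of hyperk\"ahler
manifolds with the required maps $\phi_t$.

The Kodaira--Spencer class of $\cY$ at $0$ is, up to sign, the class of $(v_{ij})$. By
\eqref{eq:fields}, its contraction with $\sigma$ is a non-zero multiple of
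$\ell\in H^1(Y,\Omega^1_Y)$. Let $\sigma_t\in H^2(Y,\bC)$ be a generator of $H^{2,0}(Y_t)$ which
depends holomorphically on $t$. Griffiths' formula for the derivative of the period map gives
\[
\tfrac{d}{dt}\sigma_t\big|_{t=0}=b\,\sigma+c\,\ell,\qquad b,c\in\bC,\quad c\neq0 .
\]
So for $a\in H^2(Y,\bZ)$ with $(a,\ell)\neq0$, the holomorphic function $t\mapsto(a,\sigma_t)$ has
non-zero value or non-zero derivative at $0$. Each of these countably many classes $a$ therefore lies
in $\Pic(Y_t)$ for at most countably many $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transport}]
Take $\cY\to\Delta$ from Lemma \ref{lem:twist}. After shrinking $\Delta$, the local Torelli theorem
yields a family $\cX\to\Delta$ of hyperk\"ahler manifolds with $X_0=X$ and
$H^{2,0}(X_t)=\mu(H^{2,0}(Y_t))$. The class $\mu(\ell)$ is of type $(1,1)$ on every $X_t$, so by the
exponential sequence it is the class of a line bundle $\cL$ on $\cX$.

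Fix $t$ with $\Pic(Y_t)\subseteq\ell^\perp$. By Proposition \ref{prop:koszul}, it suffices to show
that a non-zero power of $L_t$ is generated by $n+1$ sections.

The map $\phi_t$ contracts every irreducible compact curve $C\subseteq Y_t$. Indeed, write
$\int_C=(a,\,\cdot\,)$ with $a\in H^2(Y_t,\bQ)$. Then $(a,\sigma_t)=\int_C\sigma_t=0$, so
$a\in\Pic(Y_t)_\bQ$, and hence $\int_C\ell=(a,\ell)=0$.

Since $\mu$ is a Hodge parallel transport operator from $Y_t$ to $X_t$, Theorem \ref{thm:torelli}
gives a bimeromorphic map $g\colon X_t\dashrightarrow Y_t$. We claim that
$\psi\coloneqq\phi_t\circ g$ is holomorphic. Let $p\colon Z\to X_t$ be a sequence of blow-ups such
that $g\circ p$ is holomorphic. The fibres of $p$ are connected and projective, and
$\phi_t\circ g\circ p$ contracts all curves. So this map is constant on the fibres of $p$ and
descends to $X_t$, as claimed.

The line bundle $\psi^*\cO(1)$ is non-trivial because $\psi\colon X_t\to\bP^n$ is surjective. It is
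isotropic by the Fujiki relation. It is orthogonal to the non-zero isotropic class $L_t=\mu(\ell)$,
because $\Pic(X_t)=\mu(\Pic(Y_t))$. The two classes are therefore proportional, that is,
$L_t^{\otimes m}\cong\psi^*\cO(k)$ for some $m\neq0$ and $k>0$. This bundle is generated by the
pull-backs of $x_0^k,\dots,x_n^k$.
\end{proof}

\section{Main result}\label{sec:main}

We now prove the theorem from the introduction.

\begin{theorem}\label{thm:main}
Let $X$ be an irreducible symplectic variety with a non-trivial isotropic line bundle. If RLF$(X)$
holds, then so does WSP$(X)$.
\end{theorem}

The operator $\mu$ needed in Proposition \ref{prop:transport} is supplied by the following results
of Huybrechts and Markman.

\begin{theorem}\label{thm:cones}
Let $X$ be an irreducible symplectic variety.
\begin{enumerate}
\item \textup{(\cite[Corollary 2.7]{Huy03}, \cite[Theorem 3.1]{Mar11})} If
$f\colon X\dashrightarrow Y$ is a birational map to an irreducible symplectic variety, then
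$f^*\colon H^2(Y,\bZ)\to H^2(X,\bZ)$ is a Hodge parallel transport operator.
\item \textup{(\cite[Proposition 4.2]{Huy03})} If $\alpha\in\overline{\cC}_X$ and $(\alpha,D)\geq0$
for all prime divisors $D$, then $\alpha\in\BK_X$.
\item \textup{(\cite[Proposition 6.2]{Mar11})} If $D$ is a prime divisor with $q(D)<0$, then the
reflection $R_D(\alpha)=\alpha-\frac{2(\alpha,D)}{q(D)}D$ preserves $H^2(X,\bZ)$ and is a Hodge
parallel transport operator.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0\neq L\in\Pic(X)$ be isotropic. By Proposition \ref{prop:isotropic}, we have to show that
$L^{n+1}=0$ in $\CH_\bQ(X)$. After a change of sign, $L\in\overline{\cC}_X$.

Let $W$ be the group generated by the reflections in Theorem \ref{thm:cones}(3). It preserves
$\Pic(X)$ and $\cC_X$. Fix an ample line bundle $h$. The numbers $(w(L),h)$, for $w\in W$, are
positive integers. Choose $M=w(L)$ for which this number is minimal.

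Suppose that $(M,D)<0$ for a prime divisor $D$. Then $D\notin\overline{\cC}_X$, and since $(D,h)>0$
this means that $q(D)<0$. But then
\[
(R_D(M),h)=(M,h)-\frac{2(M,D)}{q(D)}\,(D,h)<(M,h),
\]
contrary to the choice of $M$. So $M\in\BK_X$ by Theorem \ref{thm:cones}(2).

By RLF$(X)$, we have $M=f^*\rho^*A$ with $f\colon X\dashrightarrow Y$ birational,
$\rho\colon Y\to B$ surjective, $\dim B=n$, and $A$ ample. Choose $k>0$ such that $A^{\otimes k}$ is
very ample. Then $n+1$ general sections of $A^{\otimes k}$ define a finite surjective morphism
$B\to\bP^n$. Let $\phi\colon Y\to\bP^n$ be its composition with $\rho$.

By Theorem \ref{thm:cones}(1) and (3), $\mu\coloneqq w^{-1}\circ f^*$ is a Hodge parallel transport
operator. It maps $\phi^*\cO(1)$ to $kL$. Proposition \ref{prop:transport} gives $(kL)^{n+1}=0$.
\end{proof}

\section{Combination with the SYZ conjecture}\label{sec:syz}

The preprints \cite[Theorem 1.2]{EM26} and \cite{OAI26} prove the following statement, known as the
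hyperk\"ahler SYZ conjecture. If $L$ is a non-trivial nef isotropic line bundle on a hyperk\"ahler
manifold, projective or not, then a positive power of $L$ is the pull-back of an ample line bundle
under a Lagrangian fibration.

The next corollary also follows from Rie\ss's theorem, in the form recalled in the introduction of
\cite{Voi23}. We include it because its proof needs nothing from Sections \ref{sec:twist} and
\ref{sec:main}.

\begin{corollary}
Granting the statement above, WSP$(X)$ holds for every irreducible symplectic variety $X$ with a
non-trivial isotropic line bundle.
\end{corollary}

\begin{proof}
Let $0\neq L\in\Pic(X)$ be isotropic. By the local Torelli theorem, the pair $(X,L)$ has a
deformation over a disc with $\Pic(X_t)_\bQ=\bQ L_t$ for all but countably many $t$. For such $t$ the
K\"ahler cone of $X_t$ equals its positive cone (see \cite[Theorem 1.2]{Mar11}), so $L_t$ or its dual
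is nef. A non-zero power of $L_t$ is thus the pull-back of a very ample line bundle on an
$n$-dimensional variety, and so is generated by $n+1$ sections. Now apply Propositions
\ref{prop:koszul} and \ref{prop:isotropic}.
\end{proof}

\end{document}
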